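\documentclass[a4paper,10pt]{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\LL{\mathbb{L}}
\newcommand\TT{\mathbb{T}}
\newcommand\Aff{\mathbb{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\bfT{\mathbf{T}}
\newcommand\DR{\mathbf{DR}}
\newcommand\ddR{d_{dR}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}

\title{Shifted cotangent stacks are symplectic by the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We give a short proof of Calaque's theorem that the shifted cotangent stack of a derived Artin stack is shifted symplectic, with Lagrangian zero section and Lagrangian projection. It consists in differentiating the tautological form along the universal line in the fibers. The theorems on conormal stacks and on closed $1$-forms follow by linear algebra. \\
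~\\
\noindent\textbf{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Calaque sur la structure symplectique du cotangent d\'ecal\'e d'un champ d'Artin d\'eriv\'e. Elle consiste \`a d\'eriver la forme tautologique le long de la droite universelle dans les fibres. Les \'enonc\'es sur les champs conormaux et les $1$-formes ferm\'ees s'en d\'eduisent par de l'alg\`ebre lin\'eaire.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The shifted cotangent stack $\pi:\bfT^*[n]X\to X$ is one of the first examples in the theory of shifted symplectic structures of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. Its tautological $1$-form $\lambda$ is easy to define. The work lies in proving that $\ddR\lambda$ is non-degenerate, and this has been done in increasing generality:
\begin{itemize}
\item for Deligne--Mumford stacks in \cite[Proposition 1.21]{PTVV}, by a computation in \'etale local coordinates.
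\item for Artin stacks by Calaque \cite[Theorem 2.2]{Cal}, who also shows that the zero section is Lagrangian and that $\pi$ is a Lagrangian fibration. He uses the $\Gm$-action to restrict the problem to the zero section, proves that the resulting maps are natural in $X$, and reduces to the affine computation by induction on the degree of geometricity.
\item for prestacks with a perfect relative cotangent complex by Calaque and Safronov \cite[Theorem 3.6]{CS}. They first determine the de Rham algebra of the total space of a perfect complex as a $\Gm$-equivariant graded mixed algebra \cite[Lemma 3.5]{CS}.
\end{itemize}

This note gives a simpler proof of Calaque's theorem. Contraction of $\ddR\lambda$ with vertical vectors defines an endomorphism $\psi$ of $\pi^*\LL_X[n]$, and the point is to show that $\psi$ is invertible. Let $(a,b)$ be the universal pair of covectors at a common point of $X$. The line $t\mapsto a+tb$ has velocity $b$, and the tautological form pulls back along it to $a+tb$. Contract the identity
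$$
d(a+tb)=da+t\,db+dt\wedge b
$$
with $\partial_t$ and set $t=0$. The result is $\psi_a(b)=b$. Since the pair $(a,b)$ is universal, $\psi$ is the identity.

Subsection \ref{sec-nd} carries out this computation as it stands. It needs no atlas, no induction, no affine case, no $\Gm$-equivariant enhancement and no computation of a de Rham algebra. The displayed identity is needed only between cohomology classes, so no higher coherences have to be supplied for it. The argument works over any base, and the theorem on conormal stacks \cite[Theorem 2.8]{Cal} is a formal consequence of this relative version. The theorem on closed $1$-forms \cite[Theorem 2.15]{Cal} is proved together with the case of the zero section.

Several ingredients come from elsewhere. On a manifold, the formula $\psi_a(b)=b$ is the classical description of the vertical lift of a $1$-form, and the operator $\nabla$ used below is Bott's partial connection on the conormal bundle to the fibers. The constructions of the forms and of the isotropic structures are those of \cite{Cal}. So are the two lemmas of linear algebra in Subsection \ref{sec-lin}, which we prove again. Our contribution is the proof of Corollary \ref{cor-key}, which replaces all the geometric non-degeneracy arguments of \cite{Cal}.

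\subsection*{Notation and conventions}

\begin{itemize}
\item We work over a Noetherian $\mathbb{Q}$-algebra $\mathbf{k}$, and $n$ is any integer. Categorical terms have their $\infty$-categorical meaning.
\item \emph{Artin stacks} are derived stacks, locally of finite presentation over $\mathbf{k}$, that are covered by open substacks which are geometric in the sense of \cite{HAG-II}. All stacks below are Artin. A morphism $Z\to S$ thus has a perfect cotangent complex $\LL_{Z/S}$, with dual $\TT_{Z/S}$. We omit $S$ when it is $\Spec\mathbf{k}$.
\item If $E$ is a complex on $X$ and $Z$ is a stack over $X$, then $E_Z$ is the pull-back of $E$, and $H^0(Z,E)$ is the abelian group of homotopy classes of sections of $E_Z$. The tangent map of a morphism $g$ is written $Tg$.
\item A $2$-form is viewed as a tensor through $x\wedge y\mapsto x\otimes y-y\otimes x$, and is contracted in its first variable. Other conventions change the maps below by an invertible constant.
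\item Results of \cite{Cal} are numbered as in the arXiv version.
\end{itemize}

\section{Recollections on pairings, forms and linear stacks}

\subsection{Two lemmas of linear algebra}\label{sec-lin}

In this Subsection all objects are perfect complexes on a fixed stack, and $W^\dagger:=W^\vee[n]$. A \emph{pairing of degree $n$} on $W$ is a map $\omega:\wedge^2W\to\OO[n]$. It is \emph{non-degenerate} if its adjoint $\omega^\flat:W\to W^\dagger$ is an equivalence. An \emph{isotropic structure} $\eta$ on a map $j:V\to W$ is a null-homotopy of $j^*\omega$. It makes the composite $j^\dagger\omega^\flat j:V\to W\to V^\dagger$ null-homotopic, and it is \emph{non-degenerate} if this is a fiber sequence.

Let $Q$ be the cofiber of $j$. A null-homotopy of $j^\dagger\omega^\flat j$ is the same thing as an extension of $\omega^\flat$ to a morphism of fiber sequences
\begin{equation}\label{eq-psi}
\vcenter{\xymatrix{
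V \ar[r]^{j}\ar[d]_{\psi} & W \ar[r]\ar[d]^{\omega^\flat} & Q \ar[d]^{\psi'} \\
Q^\dagger \ar[r] & W^\dagger \ar[r]^{j^\dagger} & V^\dagger
}}
\end{equation}

\begin{lemma}[compare {\cite[Lemma 1.3]{Cal}}]\label{lem-psi}
If $\psi$ is an equivalence, then $\eta$ and $\omega$ are non-degenerate.
\end{lemma}
\begin{proof}
Both $\omega$ and $\eta$ are skew-symmetric, so $(-)^\dagger$ carries the morphism \eqref{eq-psi} to itself up to sign. Hence $\psi'\simeq\pm\psi^\dagger$ is an equivalence, which means that $\eta$ is non-degenerate. As $\psi$ and $\psi'$ are equivalences, so is $\omega^\flat$.
\end{proof}

Now let $\gamma$ be an isotropic structure on a second map $U\to W$, and put $P:=U\times_WV$. The restriction of $\omega$ to $P$ has two null-homotopies, coming from $\gamma$ and from $\eta$. Together they form a loop at $0$, that is, a pairing $\beta$ of degree $n-1$ on $P$.

\begin{lemma}[compare the proof of {\cite[Lemma 2.13]{Cal}}]\label{lem-beta}
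If $\omega$, $\eta$ and $\beta$ are non-degenerate, then so is $\gamma$.
\end{lemma}
\begin{proof}
Identify $W$ with $W^\dagger$ through $\omega^\flat$ and consider the diagram
$$
\xymatrix{
P \ar[r]\ar[d] & V \ar[r]\ar[d]\ar@{}[dr]|{\eta} & 0 \ar[d] \\
U \ar[r]\ar[d]\ar@{}[dr]|{\gamma} & W \ar[r]\ar[d] & V^\dagger \ar[d] \\
0 \ar[r] & U^\dagger \ar[r] & P^\dagger
}
$$
The unlabeled squares are the one defining $P$ and its dual, so they are Cartesian. The square $\eta$ is Cartesian by assumption. So is the outer square, which classifies $\pm\beta^\flat:P\to P^\dagger[-1]$. In a stable category, Cartesian squares satisfy two-out-of-three under pasting. Hence the upper half of the diagram is Cartesian, then the lower half, and finally the square $\gamma$.
\end{proof}

\subsection{Forms, isotropic morphisms and isotropic fibrations}

We use the following two foundational facts about a morphism $Z\to S$ of Artin stacks.
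\begin{itemize}
\item[(A)] The de Rham algebra $\DR(Z/S)$ is a commutative algebra in graded mixed complexes, contravariantly functorial for commutative squares. This holds by construction, since it is a limit of de Rham algebras of morphisms of affine derived schemes (\cite{CPTVV}, \cite[Appendix B]{CHS}). We write $d$ for its mixed differential.
\item[(B)] The canonical morphism of graded algebras
$$
\bigoplus_{p\geq0}\Gamma(Z,\wedge^p\LL_{Z/S})[-p]\longrightarrow\DR(Z/S)\,,
$$
which is natural in $Z\to S$, is an equivalence. See \cite[Proposition 1.14]{PTVV} for the absolute case, and \cite[Appendix B]{CHS} or \cite[Theorem 2.6]{CS} for the relative one.
\end{itemize}
Fact (B) says nothing about $d$. It is the identification that turns a $2$-form into a pairing, so it is already needed to define non-degeneracy.

Let $A^p(Z/S,n)\simeq\Map(\OO_Z,\wedge^p\LL_{Z/S}[n])$ and $A^{p,cl}(Z/S,n)$ be the spaces of $p$-forms and of closed $p$-forms of degree $n$. A closed form has a \emph{leading term} in $A^p(Z/S,n)$. There is a natural map of infinite loop spaces $\ddR:A^1(Z/S,n)\to A^{2,cl}(Z/S,n)$, and the leading term of $\ddR\alpha$ is $d\alpha$.

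Let $\omega\in A^{2,cl}(M/S,n)$, and let $\ell:L\to M$ and $\pi:M\to X$ be $S$-morphisms. An \emph{isotropic structure} on $\ell$ is a null-homotopy of $\ell^*\omega$ in $A^{2,cl}(L/S,n)$. An \emph{isotropic fibration structure} on $\pi$ is a null-homotopy of the image of $\omega$ in $A^{2,cl}(M/X,n)$. Taking leading terms, we get a pairing on $\TT_{M/S}$ and isotropic structures on $\TT_{L/S}\to\ell^*\TT_{M/S}$ and on $\TT_{M/X}\to\TT_{M/S}$. Each of the three structures is called \emph{non-degenerate} if its leading term is. One then speaks of an \emph{$n$-shifted symplectic structure} and, when $\omega$ is symplectic, of a \emph{Lagrangian structure} and of a \emph{Lagrangian fibration}.

\subsection{Linear stacks}

Let $E$ be a perfect complex on $B$. The \emph{linear stack} $q:\Aff_B(E)\to B$ is the Artin stack such that $B$-morphisms $Z\to\Aff_B(E)$ are sections of $E_Z$. Its identity map corresponds to the \emph{tautological section} $\tau$ of $q^*E$.

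Let $a$ be a section of $E$ over $\Spec R\to B$, and let $K$ be a connective $R$-module. The extensions of $a$ to the split square-zero extension $R\oplus K$ are the sections $a+m$, with $m$ in the space of sections of $E_R\otimes_RK$. This is natural in $R$, $a$, $K$ and $E$. It defines the usual identification
$$
\TT_{\Aff_B(E)/B}\simeq q^*E\,,
$$
which we make from now on.

\begin{lemma}\label{lem-linear}
\textbf{a)}~Let $a,b$ be sections of $E$ on a $B$-stack $Z$, and let $\mu:\Aff^1\times Z\to\Aff_B(E)$ classify $a+tb$. Then $T\mu(\partial_t)$ restricts to $b$ at $t=0$. \\
\textbf{b)}~An endomorphism $u$ of $E$ such that $(q^*u)(\tau)\simeq\tau$ is homotopic to the identity.
\end{lemma}
\begin{proof}
a) The tangent vector in question is the restriction of $\mu$ to $\Spec(\mathbf{k}[t]/t^2)\times Z$. When $Z=\Spec R$, it corresponds to $b$ by the definition above with $K=Rt$. This correspondence is natural in $(R,a,b)$, so it passes to the limit over all $\Spec R\to Z$.

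b) The $B$-endomorphism $\Aff_B(u)$ of $\Aff_B(E)$ classifies $(q^*u)(\tau)$, so it is homotopic to the identity over $B$. Its tangent map over $B$ is $q^*u$, because $u(a+m)=u(a)+u(m)$. Thus $q^*u\simeq\id$, and we pull back along the zero section.
\end{proof}

\section{The symplectic geometry of shifted cotangent stacks}

Let $X\to S$ be a morphism of Artin stacks; the setting of \cite{Cal} is $S=\Spec\mathbf{k}$. We put
$$
E:=\LL_{X/S}[n]\,,\qquad M:=\bfT^*[n](X/S):=\Aff_X(E)\,,
$$
and we write $\pi:M\to X$ for the projection and $\tau$ for the tautological section.

\subsection{The canonical structures on $\bfT^*[n](X/S)$}

Every stack $Z$ over $X$ has a transitivity fiber sequence, natural in $Z$:
\begin{equation}\label{eq-trans}
E_Z\longrightarrow\LL_{Z/S}[n]\longrightarrow\LL_{Z/X}[n]\,.
\end{equation}
A section of $E_Z$ is therefore the same thing as a point of $A^1(Z/S,n)$ together with a null-homotopy of its image in $A^1(Z/X,n)$. For the section $\tau$, this point is the \emph{tautological form} $\lambda_{X/S}$. Applying $\ddR$ to the form and to the null-homotopy, we obtain
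$$
\omega_{X/S}:=\ddR\lambda_{X/S}\in A^{2,cl}(M/S,n)
$$
and an isotropic fibration structure $\eta_{X/S}$ on $\pi$. The pull-back of $\tau$, and hence of $\lambda_{X/S}$, along the zero section is canonically zero. Applying $\ddR$ once more gives an isotropic structure $\gamma_{X/S}$ on the zero section.

\subsection{Non-degeneracy of the canonical structures}\label{sec-nd}

\begin{theorem}[{\cite[Theorem 2.2]{Cal}} for $S=\Spec\mathbf{k}$]\label{thm-main}
For every morphism $X\to S$ of Artin stacks and every $n\in\mathbb{Z}$:
\begin{enumerate}
\item $\omega_{X/S}$ is an $n$-shifted symplectic structure on $\bfT^*[n](X/S)$ over $S$.
\item $\gamma_{X/S}$ is a Lagrangian structure on the zero section. In fact, every isotropic structure on every section of $\pi$ is Lagrangian.
\item $\eta_{X/S}$ makes $\pi$ a Lagrangian fibration.
\end{enumerate}
\end{theorem}

For a stack $Z$ over $X$, consider the abelian groups
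$$
I^p(Z):=\pi_0\fib\big(A^p(Z/S,n)\to A^p(Z/X,n)\big)\,.
$$
They are cohomology groups of the fiber of $\DR(Z/S)\to\DR(Z/X)$. By (A), this fiber is a graded mixed $\DR(Z/S)$-module, functorially in $Z$. So $d$ induces additive maps $d:I^1(Z)\to I^2(Z)$, natural in $Z$, with
\begin{equation}\label{eq-leibniz}
d(hs)=dh\wedge s+h\,ds\qquad\text{for }h\in H^0(Z,\OO_Z),\ s\in I^1(Z)\,.
\end{equation}
By \eqref{eq-trans} we have $I^1(Z)=H^0(Z,E)$. An element $\theta\in I^2(Z)$ is the class of a pairing on $\TT_{Z/S}$ together with an isotropic structure on $j:\TT_{Z/X}\to\TT_{Z/S}$. The cofiber of $j$ is $(\TT_{X/S})_Z$, so \eqref{eq-psi} attaches to $\theta$ a homotopy class of maps $\psi(\theta):\TT_{Z/X}\to E_Z$. For $s\in H^0(Z,E)$ and $v\in H^0(Z,\TT_{Z/X})$ we set
$$
\nabla s:=\psi(ds):\TT_{Z/X}\longrightarrow E_Z\,,\qquad\nabla_vs:=(\nabla s)(v)\in H^0(Z,E)\,.
$$
By construction, $d\tau\in I^2(M)$ is the class of the leading term of $(\omega_{X/S},\eta_{X/S})$. The map that we have to study is therefore $\nabla\tau$.

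\begin{lemma}\label{lem-nabla}
The operator $\nabla$ is additive, and satisfies: \\
\textbf{a)}~the chain rule $\nabla(g^*s)=g^*(\nabla s)\circ Tg$, for every $X$-morphism $g:Z'\to Z$. \\
\textbf{b)}~the Leibniz rule $\nabla_v(hs)=dh(v)\,s+h\nabla_vs$, for every $h\in H^0(Z,\OO_Z)$.
\end{lemma}

\begin{corollary}\label{cor-key}
The map $\nabla\tau:E_M\simeq\TT_{M/X}\to E_M$ is homotopic to the identity.
\end{corollary}

\begin{proof}[Proof of the Corollary]
Let $Z:=M\times_XM$, with projections $p_1$ and $p_2$, and put $a:=p_1^*\tau$ and $b:=p_2^*\tau$. Let $\mu:\Aff^1\times Z\to M$ be the $X$-morphism with $\mu^*\tau=a+tb$. The tangent map of the projection $\Aff^1\times Z\to Z$ kills $\partial_t$, so $\nabla_{\partial_t}a=\nabla_{\partial_t}b=0$ by the chain rule. The chain rule for $\mu$ and the Leibniz rule now give
$$
(\mu^*\nabla\tau)\big(T\mu(\partial_t)\big)=\nabla_{\partial_t}(a+tb)=b\,.
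$$
At $t=0$ the morphism $\mu$ restricts to $p_1$, and $T\mu(\partial_t)$ restricts to $b$ by Lemma \ref{lem-linear}a. Hence
$$
(p_1^*\nabla\tau)(b)=b\qquad\text{in }H^0(Z,E)\,.
$$
But $p_1:Z\to M$ is the linear stack of $E_M$, and $b$ is its tautological section. Lemma \ref{lem-linear}b, with $B=M$, gives $\nabla\tau\simeq\id$.
\end{proof}

\begin{remark}
It matters that $Z$ is the universal stack and not an affine test scheme. For $X=\Aff^1$, $S=\Spec\mathbf{k}$ and $n=1$ we have $E\simeq\OO[1]$. Every section of $E$ over an affine derived scheme is then homotopic to zero, whereas $b$ is a non-zero class in $H^1(Z,\OO_Z)$. The statement of the Corollary is known; see \cite[\S2.2.2]{Cal} and \cite[Section 2]{Gra}.
\end{remark}

\begin{proof}[Proof of the Lemma]
Let $r:\LL_{Z/S}\to\LL_{Z/X}$ be the natural map. Then $\fib(r)[n]=E_Z$, and $I^2(Z)$ is $H^0(Z,\fib(\wedge^2r)[n])$ by (B). Consider the diagram
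$$
\xymatrix@C=3pc{
\wedge^2\LL_{Z/S} \ar[r]\ar[d]_{\wedge^2r} & \LL_{Z/S}\otimes\LL_{Z/S} \ar[r]^{r\otimes\id}\ar[d]^{r\otimes r} & \LL_{Z/X}\otimes\LL_{Z/S} \ar[d]^{\id\otimes r} \\
\wedge^2\LL_{Z/X} \ar[r] & \LL_{Z/X}\otimes\LL_{Z/X} \ar@{=}[r] & \LL_{Z/X}\otimes\LL_{Z/X}
}
$$
Its top row sends a pairing $\omega$ to $\omega^\flat j$. By the definition of $\psi$ as a lift of $\omega^\flat j$, the map $\theta\mapsto\psi(\theta)$ is induced by the resulting map of vertical fibers
$$
\fib(\wedge^2r)\longrightarrow\LL_{Z/X}\otimes\fib(r)\,.
$$
This map is $\OO_Z$-linear and natural in $Z$. Since $d$ is additive and natural, we get additivity and a). In view of \eqref{eq-leibniz}, part b) reduces to the formula
$$
\psi(\alpha\wedge s)=r(\alpha)\otimes s\qquad\text{for }\alpha\in H^0(Z,\LL_{Z/S})\,.
$$
To check it, we work in the category of arrows of complexes on $Z$, with its termwise tensor product. Compose $\alpha\wedge-:r\to\wedge^2r$ with the diagram above. As $r\otimes r\to\wedge^2r\to r\otimes r$ is the identity minus the transposition, the composite is the difference of two morphisms of arrows $r\to\id\otimes r$, namely
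$$
r(\alpha)\otimes-\qquad\text{and}\qquad r\xrightarrow{\;(r,\id)\;}\id_{\LL_{Z/X}}\xrightarrow{\;-\otimes\alpha\;}\id_{\LL_{Z/X}}\otimes r\,.
$$
On fibers, the first one induces $s\mapsto r(\alpha)\otimes s$. The second one induces zero, because it factors through an identity arrow.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
Parts 1 and 3 follow from Corollary \ref{cor-key} and Lemma \ref{lem-psi}. For part 2, let $\sigma$ be a section of $\pi$ with an isotropic structure $\gamma$. We apply Lemma \ref{lem-beta} to $U=\TT_{X/S}$, $V=\sigma^*\TT_{M/X}$ and $W=\sigma^*\TT_{M/S}$. Here $P$ is the fiber of the composite $\TT_{X/S}\to\sigma^*\TT_{M/S}\to\TT_{X/S}$, which is the identity. So $P=0$, the pairing $\beta$ is trivially non-degenerate, and $\gamma$ is Lagrangian.
\end{proof}

\subsection{Shifted conormal stacks are Lagrangian}

Let $f:X\to Y$ be a morphism of Artin stacks, and consider the rotated transitivity sequence
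\begin{equation}\label{eq-rot}
\LL_{X/Y}[n-1]\overset{\delta}{\longrightarrow}f^*\LL_Y[n]\overset{i}{\longrightarrow}\LL_X[n]\overset{r}{\longrightarrow}\LL_{X/Y}[n]\,,
\end{equation}
with its null-homotopies $h$ of $i\delta$ and $h'$ of $ri$. The \emph{$n$-shifted conormal stack} of $f$ is $N:=\bfT^*[n-1](X/Y)$. Let $\tau'$ be its tautological section, and let $\ell:N\to\bfT^*[n]Y$ be the $Y$-morphism that classifies $\delta\tau'$.

The form $\ell^*\lambda_Y$ is the image of $i\delta\tau'$ under $(\LL_X)_N[n]\to\LL_N[n]$, so $h$ gives a null-homotopy of it. Applying $\ddR$, we get an isotropic structure $\gamma_f$ on $\ell$. It is the one of \cite[\S2.3]{Cal}, because $h$ is the factorization of $N\to\bfT^*[n]X$ through the zero section.

\begin{theorem}[{\cite[Theorem 2.8]{Cal}}]
The isotropic structure $\gamma_f$ is Lagrangian.
\end{theorem}

We test non-degeneracy relative to the base of the Lagrangian fibration. This use of Lemma \ref{lem-beta} appears in work of Park \cite{Par}; see also \cite[Section 1]{PY}.

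\begin{proof}
We apply Lemma \ref{lem-beta} to $U=\TT_N$, $V=\ell^*\TT_{\bfT^*[n]Y/Y}$ and $W=\ell^*\TT_{\bfT^*[n]Y}$. The structures $\omega_Y$ and $\eta_Y$ are non-degenerate by Theorem \ref{thm-main}. We have $P=\fib\big(\TT_N\to(\TT_Y)_N\big)=\TT_{N/Y}$, and $\beta$ is the leading term of the loop in $A^{2,cl}(N/Y,n)$ formed by the image of $\gamma_f$ and by $\ell^*\eta_Y$.

This loop is $\ddR$ of a loop in $A^1(N/Y,n)$, made of two null-homotopies of the image of $\ell^*\lambda_Y$. The first comes from $h$. The second comes from the transitivity sequence of $\bfT^*[n]Y\to Y$. By naturality along $\ell$, it is the null-homotopy of $(\LL_Y)_N[n]\to\LL_N[n]\to\LL_{N/Y}[n]$, evaluated on $\delta\tau'$. By naturality along $N\to X$, it therefore comes from $h'$.

So the loop in $A^1(N/Y,n)$ is obtained from the two null-homotopies $rh$ and $h'\delta$ of $ri\delta$, by evaluating on $\tau'$ and applying $(\LL_{X/Y})_N\to\LL_{N/Y}$. These two null-homotopies define a map $\fib(i)\to\LL_{X/Y}[n-1]$. Up to sign, it is the equivalence by which $\fib(i)$ is identified with $\LL_{X/Y}[n-1]$ in \eqref{eq-rot}. As a point of $A^1(N/Y,n-1)$, our loop is thus the image of $\pm\tau'$, that is, the tautological form of $\bfT^*[n-1](X/Y)$ up to sign.

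It follows that $\pm\beta$ is the leading term of the canonical $2$-form of $\bfT^*[n-1](X/Y)$ over $Y$. It is non-degenerate by Theorem \ref{thm-main}, applied to $X\to Y$ and $n-1$.
\end{proof}

\subsection{Graphs of closed $1$-forms are Lagrangian}

A form $\alpha_0\in A^1(X,n)$ is classified by a section $\sigma:X\to\bfT^*[n]X$, and $\sigma^*\lambda_X\simeq\alpha_0$.

\begin{theorem}[{\cite[Theorem 2.15]{Cal}}]
A closed $1$-form $\alpha\in A^{1,cl}(X,n)$ with leading term $\alpha_0$ determines a Lagrangian structure on $\sigma$.
\end{theorem}
\begin{proof}
The form $\alpha$ is a cocycle $\alpha_0+\alpha_1+\cdots$ for the total differential $D$ of $\DR(X)$, with $\alpha_i$ of weight $i+1$. Hence $\ddR\alpha_0=D\alpha_0=-D(\alpha_1+\alpha_2+\cdots)$. This is a null-homotopy of $\sigma^*\omega_X\simeq\ddR\alpha_0$ in $A^{2,cl}(X,n)$, that is, an isotropic structure on $\sigma$. It is Lagrangian by part 2 of Theorem \ref{thm-main}.
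\end{proof}

\end{document}
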